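# Selection of the pinned interface and its fluctuations in the 2D Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Pfister and Velenik, a phase separation line of the 2D Ising model crossing a box of size $L$ above an attractive wall stays close either to a segment $\mathcal D$ or to a broken line $\mathcal W$ which runs along the wall. For every subcritical temperature we prove that
$$
\frac{P[\text{the line touches the wall}]}{P[\text{it does not}]}=\frac{A_{\mathcal W}}{A_{\mathcal D}}\,\sqrt L\;e^{\mathtt W_{\mathcal D}-\mathtt W_{\mathcal W}}\big(1+O(1/L)\big),
$$
where $\mathtt W_{\mathcal D},\mathtt W_{\mathcal W}$ are the two surface free energies and the amplitudes are explicit. Hence the pinned interface is selected at the transition point, and in finite volume the transition is displaced by a multiple of $(\log L)/L$. The two oblique parts of the pinned line converge to independent Brownian motions. Its middle part reaches the height $(\log L)/(2\mu)+O(1)$, with $\mu$ explicit.

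## 1 Introduction

Take the 2D Ising model below its critical temperature in a square of side $L$, and force a phase separation line to join the vertical sides at heights $aL$ and $bL$. A weak boundary field $h$ makes the bottom side, the wall, attractive. Pfister and Velenik [PV] proved that the line concentrates near the minimizers of a surface tension functional. The minimizer is a segment $\mathcal D$ for $h$ above a threshold $h_c$, and a broken line $\mathcal W$ below it. Their estimates are accurate up to powers of $L$, so they do not say which interface is seen at $h_c$. For the pinned line they locate the contact points within $(ML\log L)^{1/2}$ and bound the height of the middle part by $M\log L$, where $M$ is a large constant.

We remove these losses at all subcritical temperatures. The results are stated in section 6.

- At $h_c$ the line is pinned, except with a probability of order $L^{-1/2}$, whose constant we compute.
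- The two interfaces coexist in a window of width $1/L$ around $h_c+(\log L)/(2\kappa L)$, with $\kappa$ explicit. There the pinning probability follows a logistic curve.
- The pinned line has Brownian legs and independent Gaussian contact points, and the height of its middle part is determined up to $O(1)$. Conditionally on pinning, this also holds where $\mathcal W$ is only a local minimizer.

The closest earlier results concern effective models. Patrick [Pa] solved the SOS version of the problem. The selection between two minimizers, and the power counting behind it, are due to Bolthausen, Funaki and Otobe [BFO] for Gaussian random walks; see also [FO]. Berger and Massoulié [BM] obtained sharp asymptotics and Gaussian contact points for general random walks above a wall.

For spin systems, Ornstein–Zernike theory [CIV] gives invariance principles for a free interface [GI] and for one repelled by a wall [IOVW]. It also gives a bound $O(\log L)$ for an interface lying along a defect line [OV]. Exact computations give the wall free energy [A], the contact angle [AK], and partition functions in related geometries [AMW], [SNAM]. We know of no earlier proof of the three statements above for the Ising model.

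Our method combines two descriptions of the line. Its positive weights give the upper bounds of [PV]. The same weights, taken with signs, solve the linear Kac–Ward equation [KW], [L]. We solve this equation approximately by plane waves, and the upper bounds show that the errors made at the corners are negligible. A resolvent identity then replaces the Markov property of a random walk. The use of a fermionic observable to follow an interface comes from Smirnov's work at criticality (see [CS]); such an observable was used off criticality in [BD]. The imported results are stated in section 2. The plane wave computations are collected in section 7, which can be read independently of sections 5 and 6.

## 2 Definitions and notations

We fix $\beta>\beta_c$ and a small $\varepsilon>0$. The positive constants $c,C$ depend only on $\beta$, $\varepsilon$ and the compact sets mentioned in the statements. The size $L$ is large.

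### 2.1 Phase separation line

We identify the dual lattice with $\mathbb Z^2$ and write its sites $(k,j)$. The spins sit on the faces of $\Lambda=\{0,\dots,L\}^2$, whose row $j=0$ is the **wall**. The coupling across an edge of the wall is $h>0$, and all other couplings are $1$. The boundary spins are $-$ below $t_l=(0,m)$ and $t_r=(L,n)$, and $+$ above. This is the model of [PV], with $L$ in place of $L+1$. Put
$$x=e^{-2\beta},\qquad y=e^{-2\beta h}.$$

A **graph** $G$ is a family of weights $x_e\in[0,1)$ on the edges of $\mathbb Z^2$; to delete an edge is to give it weight $0$. We write $Z_G$ for the generating function of even subgraphs, and $\langle\cdot\rangle_G$ for the free Ising measure with $\tanh J_e=x_e$. We use three graphs in particular:

- $\Lambda$ has weight $y$ on the wall, $x$ elsewhere in the box, and $0$ outside.
- The strip $\mathbb S_\ell=\{0,\dots,\ell\}\times\mathbb Z$ has weights $x$, and $\mathbb S=\mathbb S_L$.
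- The whole plane has weights $x$; its measure is $\langle\cdot\rangle$.

Split each site into two half-sites, one carrying the north and east edges and the other the south and west edges (rule $A$ of [PV]). A **line** $\lambda:e_0\to e_N$ is a non-backtracking sequence of consecutive directed edges, $N\ge1$, which visits no half-site twice between the midpoints of $e_0$ and $e_N$. Let $\Delta(\lambda)$ be the set of edges carried by the visited half-sites, and
$$
q_G(\lambda)=x_{e_1}\cdots x_{e_{N-1}}\,\frac{Z_{G\setminus\Delta(\lambda)}}{Z_G}.\tag{2.1}
$$
Let $e_l$ and $e_r$ be the eastward edges entering $t_l$ and leaving $t_r$. By duality, the phase separation line $\lambda:e_l\to e_r$ has the law
$$
P_L[\lambda]=q_\Lambda(\lambda)\big/\langle\sigma(t_l)\sigma(t_r)\rangle_\Lambda .\tag{2.2}
$$

The following properties are from [PV1], [PV].

**Proposition 2.1.**

1. *If $e$ enters $u$ and $e'$ leaves $v$, then $\sum_{\lambda:e\to e'}q_G(\lambda)\le\langle\sigma(u)\sigma(v)\rangle_G$. Equality holds if $e,e'$ lie on distinct edges of weight $0$.*
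2. *If $\lambda$ is cut at the edge $e$ into $\lambda_1,\lambda_2$, then $q_G(\lambda)=q_G(\lambda_1)\,x_e\,q_{G\setminus\Delta(\lambda_1)}(\lambda_2)$.*
3. *Consider the lines $e\to e'$ which visit $u_0=u,u_1,\dots,u_N=v$ in this order and stay in a subgraph $G_i\subset G$ between $u_{i-1}$ and $u_i$. Their total weight is at most $4^N\prod_i\langle\sigma(u_{i-1})\sigma(u_i)\rangle_{G_i}$.*
4. *If all weights are at most $\max(x,y)$ and the set of edges $E$ is disjoint from $\Delta(\lambda)$, then*
$$0\le\log\frac{q_{G\setminus E}(\lambda)}{q_G(\lambda)}\le C\sum_{e\in\Delta(\lambda)}\sum_{e'\in E}\ \max_{u\in e,\,v\in e'}\langle\sigma(u)\sigma(v)\rangle_G .$$

**Remark.** Our lines end at midpoints of edges, which does not affect the proofs. Item 1 is the high-temperature expansion in $G\setminus\{e,e'\}$ together with the GKS inequalities. Item 2 is read off (2.1). By GKS, $Z_{G\setminus\Delta}/Z_G$ decreases with $G$, so item 3 follows by summing the pieces from the last to the first. In item 4 the logarithm is a double integral of covariances of edge energies, to which Lebowitz' inequality applies.

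### 2.2 Surface tension

Let $\tau_0=2\beta+\log\tanh\beta$. For $|\nu|\le\tau_0$ define $\gamma(\nu)\ge0$ by
$$
\cosh\gamma(\nu)+\cosh\nu=1+\cosh\tau_0 .\tag{2.3}
$$
The function $\gamma$ is even, has $\gamma''<0$ in the open interval, and is an involution of $[0,\tau_0]$. The surface tension $\hat\tau$ [MW], [RW] and the Ornstein–Zernike bound [MW], [CIV] are
$$
\hat\tau(k,j)=\max_{|\nu|\le\tau_0}\big(\gamma(\nu)|k|+\nu j\big),\qquad
\langle\sigma(0)\sigma(u)\rangle\le \frac{C\,e^{-\hat\tau(u)}}{(1+|u|)^{1/2}} .\tag{2.4}
$$
Following [CIV], we use the surcharge $s_\nu(k,j)=\hat\tau(k,j)-\gamma(\nu)k+\nu j\ge0$.

**Lemma 2.1.** *Uniformly for $\nu$ in a compact subset of $(-\tau_0,\tau_0)$,*
$$
s_\nu(k,j)\ge c\,\frac{(j-\gamma'(\nu)k)^2}{|k|+|j|},\qquad\text{and}\qquad s_\nu(k,j)\ge c(|k|+|j|)\ \text{ if }k\le0,\tag{2.5}
$$
$$
\sum_{j\in\mathbb Z}\langle\sigma(0)\sigma(k,j)\rangle\,e^{-\nu j}\le Ce^{-\gamma(\nu)k}\qquad(k\ge0).\tag{2.6}
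$$

**Proof.** For $k\le0$ we have $s_\nu\ge\gamma(\nu)|k|+(\tau_0-|\nu|)|j|$, which gives both bounds in (2.5). For $k>0$ and small $\xi$, testing the maximum in (2.4) at $\xi-\nu$ gives $s_\nu\ge\xi(j-\gamma'(\nu)k)-C\xi^2k$. Take for $\xi$ a small multiple of $(j-\gamma'(\nu)k)/(k+|j|)$. Finally, (2.6) follows by summing (2.4) with the help of (2.5). ∎

### 2.3 Wall free energy

Put
$$
\omega=e^{\mu}=\frac{x+x^{-1}-y-y^{-1}}{1-x^2}=e^{2\beta}\,\frac{\cosh2\beta-\cosh2\beta h}{\sinh2\beta}.\tag{2.7}
$$
As $h$ grows from $0$ to the wetting point $h_w$, $\mu$ decreases from $\tau_0$ to $0$, and the wall free energy is $\tau_{\rm bd}=\gamma(\mu)$ [A]. Except in Proposition 3.1, we assume $\varepsilon\le h\le h_w-\varepsilon$. We set
$$
p=-\gamma'(\mu)=\frac{\sinh\mu}{\sinh\tau_{\rm bd}},\qquad \chi=-\gamma''(\mu)=\frac{\cosh\mu+p^2\cosh\tau_{\rm bd}}{\sinh\tau_{\rm bd}} .
$$

The next proposition, proved in section 7, measures the cost of a ceiling.

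**Proposition 2.2.** *Let $G$ be $\mathbb Z\times\{0,\dots,H\}$, with weights $y$ on the row $0$ and $x$ elsewhere. For all $H\ge0$ and all $u,v$ in the row $0$,*
$$\langle\sigma(u)\sigma(v)\rangle_G\le\exp\{-(\tau_{\rm bd}+c\,\omega^{-2H})|u-v|\}.$$

Cutting at the first and last visits to the wall gives ([PV], section 4)
$$
\langle\sigma(u)\sigma(v)\rangle_\Lambda\le\langle\sigma(u)\sigma(v)\rangle+\sum_{u',v'\in\text{wall}}\langle\sigma(u)\sigma(u')\rangle\langle\sigma(u')\sigma(v')\rangle_\Lambda\langle\sigma(v')\sigma(v)\rangle .
$$
Let $u=(k,j)$, $v=(k',j')$ and $\mu\le\nu\le\tau_0$. Since $\gamma(\nu)\le\tau_{\rm bd}$, we obtain
$$
\langle\sigma(u)\sigma(v)\rangle_\Lambda\le Ce^{-\hat\tau(v-u)}+CL^2e^{-\gamma(\nu)|k-k'|-\nu(j+j')}\le CL^2e^{-\gamma(\nu)|k-k'|-\nu|j-j'|}.\tag{2.8}
$$

### 2.4 Signed weights

If the directed edge $e'$ follows $e$ without backtracking, let $M(e,e')=-1$ when one of them points west and the other south, and $M(e,e')=1$ otherwise. All other entries of $M$ are $0$. Let $X_G$ be the diagonal matrix of the weights, and
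$$
\operatorname{sgn}\lambda=\prod_iM(e_{i-1},e_i),\qquad F_G(e,e')=\sum_{\lambda:e\to e'}\operatorname{sgn}(\lambda)\,q_G(\lambda).
$$

**Proposition 2.3** ([L], section 1). *For finite $G$, the matrix $1-MX_G$ is invertible and $F_G=(1-MX_G)^{-1}M$.*

**Remark.** In [L] a line carries the phase $e^{\mathrm i\alpha/2}$, where $\alpha$ is its total turning. This phase does not depend on the non-crossing rule used to extract the line from a configuration [HS]. With arguments in $(-\pi,\pi]$ one has $\operatorname{sgn}\lambda=e^{\mathrm i(\alpha+\arg e-\arg e')/2}$, so our statement is a diagonal conjugate of that in [L]. Zero weights are reached by continuity.

Proposition 2.3 gives the resolvent identity
$$
F_G-F_{G'}=F_G(X_G-X_{G'})F_{G'}=F_{G'}(X_G-X_{G'})F_G .\tag{2.9}
$$
We use two further facts throughout. First, $|F_G|$ is bounded by the two-point function (Proposition 2.1.1). Second, a line which crosses a vertical strip from left to right has total turning $0$, hence sign $+1$.

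For subgraphs of infinite strips, $q_G$ and $F_G$ are defined as limits. All the above identities persist, because correlations decay exponentially and Proposition 2.1.3 controls long lines uniformly.

## 3 The variational problem

Let $\mathcal D$ be the segment from $t_l$ to $t_r$. A segment from $t_l$ to a point $(U,0)$ of the wall costs $\tau_{\rm bd}U+\mu m+s_\mu(U,-m)$, and the surcharge vanishes only for $U=m/p$. The optimal broken line $\mathcal W$ therefore has its corners at
$$\bar U_1=m/p,\qquad \bar U_2=L-n/p,$$
provided $\bar U_1<\bar U_2$. The two free energies are
$$
\mathtt W_{\mathcal D}=\hat\tau(L,n-m),\qquad \mathtt W_{\mathcal W}=\tau_{\rm bd}L+\mu(m+n).\tag{3.1}
$$

**Proposition 3.1.** *Let $m=aL$, $n=bL$ with $0<a,b<1$. If $\tau_0(a+b)\ge\hat\tau(1,b-a)$, then $\mathcal D$ is the only minimizer for all $h>0$. Otherwise there is $h_c\in(0,h_w)$ such that the minimizer is $\mathcal W$ for $h<h_c$ and $\mathcal D$ for $h>h_c$, while both are minimizers at $h_c$. At that point $p>a+b$, and*
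$$
\kappa:=\frac{d}{dh}\big(\tau_{\rm bd}+\mu(a+b)\big)=(p-a-b)\,\frac{2\beta\sinh2\beta h_c}{\cosh2\beta-\cosh2\beta h_c}>0 .
$$

**Proof.** By Proposition 3.1 of [PV], the only competitor of $\mathcal D$ is $\mathcal W$, and it competes only when $h<h_w$ and $p>a+b$. In that range $\mu\mapsto\gamma(\mu)+\mu(a+b)$ has derivative $a+b-p<0$. It decreases from $\hat\tau(1,a+b)>\hat\tau(1,b-a)$ to $\tau_0(a+b)$. The value of $\kappa$ follows from (2.7). ∎

From now on we assume that $\mathcal W$ is non-degenerate, but not that it is a minimizer:
$$
\varepsilon\le h\le h_w-\varepsilon,\qquad \varepsilon L\le m,n\le(1-\varepsilon)L,\qquad \bar U_2-\bar U_1\ge\varepsilon L.\tag{A}
$$
For suitable $\varepsilon$ this covers every $h\in(0,h_c]$ and a neighbourhood of $h_c$.

## 4 Two-point functions and concentration properties

### 4.1 Two asymptotic formulas

For $w$ in the annulus $\mathcal A=\{e^{-\tau_0}<|w|<e^{\tau_0}\}$, let $z=z(w)$ be the root in the unit disc of
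$$
z+z^{-1}+w+w^{-1}=2+2\cosh\tau_0 .\tag{4.1}
$$
Taking real parts shows that $z$ is well defined and analytic, and that $|z(w)|\le z(|w|)$, with equality only for $w>0$. Moreover $z(e^\nu)=e^{-\gamma(\nu)}$. Put
$$
V(z)=(1-xz\coth\beta)(1-xz\tanh\beta),\qquad T(z)=\frac{(1-x^2)\,z(1-z^2)}{x\,V(z)} .\tag{4.2}
$$
Let $\nu_0$ solve $\gamma'(\nu_0)=(m-n)/L$. Our two amplitudes are the positive numbers
$$
A_{\mathcal D}=\frac{T(e^{-\gamma(\nu_0)})}{\sqrt{2\pi|\gamma''(\nu_0)|}},\qquad
A_{\mathcal W}=\frac{(1-x^2)(1-e^{-2\tau_{\rm bd}})^2(1-e^{-2\mu})}{V(e^{-\tau_{\rm bd}})\,V(e^{-\mu})}.\tag{4.3}
$$

The next two propositions are proved in section 7. The first is a form of a classical formula [AR]; we rederive it to fix the normalization.

**Proposition 4.1.** *Uniformly on compact subsets of $\mathcal A$, as $\ell\to\infty$,*
$$\hat Z_\ell(w):=\sum_j\langle\sigma(0,0)\sigma(\ell,j)\rangle_{\mathbb S_\ell}\,w^{-j}=T(z)\,z^\ell\,\big(1+O(e^{-c\ell})\big).$$

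**Proposition 4.2.** *Let $\Lambda_\ell$ be the part of $\Lambda$ in the columns $0,\dots,\ell$. There is $\eta_0>0$ such that, for $\varepsilon L\le\ell\le L$ and $1\le j,j'\le\eta_0L$,*
$$Z_\ell(j,j'):=\langle\sigma(0,j)\sigma(\ell,j')\rangle_{\Lambda_\ell}=A_{\mathcal W}\,e^{-\tau_{\rm bd}\ell-\mu(j+j')}\big(1+O(L^Ce^{-c\min(j,j')})\big).$$

### 4.2 A tilted line in the strip

Consider the lines which start with $e_l$ and leave $\mathbb S$ through its right side. Let $J_k$ be the height at which such a line first enters the column $k$. Thus $J_0=m$, and $J_{L+1}$ is the exit height. Define a probability measure by
$$\mathbb Q[\lambda]=q_{\mathbb S}(\lambda)\,\omega^{m-J_{L+1}}\big/\hat Z_L(\omega).$$

Fix $1\le k\le L$, and let $d_j$ be the eastward edge entering $(k,j)$. The **initial piece** $\lambda_1$ at column $k$ is the part of the line from $e_l$ to $d_J$, where $J=J_k$. With $G=\mathbb S\setminus\Delta(\lambda_1)$, put
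$$
K(j)=\delta_{jJ}+F_G(d_J,d_j)X_G(d_j),\qquad \hat K(w)=\sum_jK(j)\,w^{J-j},\tag{4.4}
$$
and $\tilde q(\lambda_1)=x\,q_{\mathbb S}(\lambda_1)\,\omega^{m-J}e^{\tau_{\rm bd}k}$.

By (2.4), $|K(j)|\le Ce^{-\tau_0|j-J|}$. Hence $\hat K$ and its derivative are bounded near $\omega$, uniformly in $\lambda_1$. By (2.6), $\sum_{\lambda_1}\tilde q(\lambda_1)\le C$.

**Lemma 4.1.** *For $w\in\mathcal A$,*
$$
\sum_{\lambda\text{ extending }\lambda_1}q_{\mathbb S}(\lambda)\,w^{J-J_{L+1}}=x\,q_{\mathbb S}(\lambda_1)\,\hat K(w)\,\hat Z_{L-k}(w).\tag{4.5}
$$
*In particular,*
$$
\mathbb Q[\lambda_1]=\tilde q(\lambda_1)\,\hat K(\omega)\big(1+O(e^{-c(L-k)})\big).\tag{4.6}
$$

**Proof.** The continuations of $\lambda_1$ to an exit edge $e'$ are the lines $d_J\to e'$ of $G$. They have sign $+1$, because $\lambda$ and $\lambda_1$ do. Their total weight is therefore $F_G(d_J,e')$.

Apply (2.9) with $G'$ the strip formed by the columns $k,\dots,L$. Among the edges $e$ on which $G$ and $G'$ differ, only the $d_j$ have $F_{G'}(e,e')\ne0$. Thus
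$$F_G(d_J,e')=\sum_jK(j)\,F_{G'}(d_j,e').$$
The last factor is a two-point function of a translate of $\mathbb S_{L-k}$. Summing over $e'$ gives (4.5), and Proposition 4.1 gives (4.6). ∎

**Proposition 4.3.** *Let $L\to\infty$ and let $h$ converge. Under $\mathbb Q$, the linear interpolation of $k/(L+1)\mapsto(J_k-m+pk)/\sqrt L$ converges in law in $C[0,1]$ to $\sqrt\chi\,B$, where $B$ is a standard Brownian motion.*

**Proof.** Cut the line where it first enters the columns $k<k'$, and apply (2.6) to the three pieces. For small real $\xi$ we get
$$
\mathbb Q\big[e^{\xi(J_{k'}-J_k)}\big]\le Ce^{(\gamma(\mu)-\gamma(\mu-\xi))(k'-k)}\le Ce^{(-p\xi+C\xi^2)(k'-k)} .
$$
The choice $\xi=\pm c(k'-k)^{-1/2}$ bounds the fourth moment of $J_{k'}-J_k+p(k'-k)$ by $C(k'-k)^2$. This proves tightness.

Now let $k=\lfloor tL\rfloor$ with $0<t<1$, and $w=\omega e^{-\mathrm i\xi/\sqrt L}$ with $\xi\in\mathbb R$. By (4.5),
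$$
\mathbb Q\big[e^{\mathrm i\xi(J_{L+1}-J_k)/\sqrt L};\lambda_1\big]-\mathbb Q[\lambda_1]\frac{\hat Z_{L-k}(w)}{\hat Z_{L-k}(\omega)}
=\tilde q(\lambda_1)\big(\hat K(w)-\hat K(\omega)\big)\frac{e^{-\tau_{\rm bd}k}\hat Z_{L-k}(w)}{\hat Z_L(\omega)} .
$$
The last fraction is bounded, so the moduli of the right sides add up, over $\lambda_1$, to $O(L^{-1/2})$. By Proposition 4.1,
$$
\frac{\hat Z_{L-k}(w)}{\hat Z_{L-k}(\omega)}=\exp\Big\{-\frac{\mathrm i\xi p(L-k)}{\sqrt L}-\frac{\chi\xi^2(1-t)}2\Big\}+o(1).
$$
Every limit point $Y$ therefore satisfies
$$E\big[e^{\mathrm i\xi Y(1)}\mid Y(s),\,s\le t\big]=e^{\mathrm i\xi Y(t)-\chi\xi^2(1-t)/2}.$$
The right side is thus a martingale for every $\xi$. This means that the increments of $Y$ are independent centred Gaussians with variance $\chi$ per unit time. ∎

The same construction applies to lines ending with $e_r$, read from right to left, with $n$ in place of $m$; it uses the second form of (2.9). We mark the corresponding objects with a prime: $\mathbb Q'$, $J'$, $d'_j$, $K'$, $\hat K'$, $\tilde q'$.

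## 5 Probability of the phase separation line

Let $\mathsf{Pin}$ be the set of lines $e_l\to e_r$ which visit a site of the wall, and $\mathsf{Free}$ its complement. We write $q[\,\cdot\,]$ for the total $q_\Lambda$-weight of a set of lines.

For $\lambda\in\mathsf{Pin}$, let $U_1$ and $U_2$ be the abscissas of the first and last visits to the wall. These visits cut $\lambda$ into a **left leg**, a **middle part** and a **right leg**.

**Proposition 5.1.** *Under* (A), $\ q[\mathsf{Free}]=A_{\mathcal D}L^{-1/2}e^{-\mathtt W_{\mathcal D}}(1+O(1/L))$.

**Proof.** We have
$$\langle\sigma(t_l)\sigma(t_r)\rangle_{\mathbb S}=\oint\hat Z_L(w)\,w^{n-m}\frac{dw}{2\pi\mathrm iw}.$$
On the circle $|w|=e^{-\nu_0}$, the modulus of $z^Lw^{n-m}$ is maximal only at $w=e^{-\nu_0}$, which is a non-degenerate saddle point. Proposition 4.1 and Laplace's method give the stated formula for this strip correlation. It remains to compare it with $q[\mathsf{Free}]$.

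Consider the lines leaving the band $\varepsilon L/2\le j\le L-\varepsilon L/2$, either in $\mathbb S$ or within $\mathsf{Free}$. Cut them at the first site outside the band and reflect one of the two displacements. By Proposition 2.1.3 and (2.4), their weight is at most
$$CL\,e^{-\hat\tau(L,|n-m|+\varepsilon L)}\le e^{-\mathtt W_{\mathcal D}-cL}.$$
For lines inside the band, compare both $\Lambda$ and $\mathbb S$ with the box deprived of its wall edges. Proposition 2.1.4, (2.4) and (2.8) give $q_\Lambda=q_{\mathbb S}\,(1+O(e^{-cL}))$. ∎

**Lemma 5.1.** *The lines of $\mathsf{Pin}$ whose left leg visits some $u$ and later some $v$ with $s_\mu(v-u)\ge t$ have weight at most $L^Ce^{-\mathtt W_{\mathcal W}-t}$. The mirror statement holds for the right leg.*

**Proof.** Cut at $u$, $v$, $(U_1,0)$ and $(U_2,0)$; there are at most $L^C$ choices. By (2.4), the three pieces of the left leg contribute at most $Ce^{-\tau_{\rm bd}U_1-\mu m-t}$, and the right leg at most $Ce^{-\tau_{\rm bd}(L-U_2)-\mu n}$. By Proposition 2.2, the middle part contributes at most $e^{-\tau_{\rm bd}(U_2-U_1)}$. ∎

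We come to the main estimate. Given $r$, put $k_1=\lfloor\bar U_1-r\rfloor$ and $k_2=\lceil\bar U_2+r\rceil$. Let $\lambda_1$ be the initial piece at column $k_1$, and $\lambda_3$ the final piece, which begins with the last edge leaving column $k_2$.

**Proposition 5.2.** *Assume* (A). *There is $\eta>0$ such that, for $L^{2/3}\le r\le\eta L$,*
$$
\sum_{\lambda_1,\lambda_3}\Big|\frac{q[\mathsf{Pin};\lambda_1,\lambda_3]}{A_{\mathcal W}e^{-\mathtt W_{\mathcal W}}}-\mathbb Q[\lambda_1]\,\mathbb Q'[\lambda_3]\Big|\le Ce^{-cr^2/L}.\tag{5.1}
$$
*In particular, $q[\mathsf{Pin}]=A_{\mathcal W}e^{-\mathtt W_{\mathcal W}}(1+O(e^{-cL}))$.*

**Proof.** The last claim follows from (5.1) with $r=\eta L$. Since $r^2/L\ge L^{1/3}$, powers of $L$ can be absorbed in all the errors below.

**1. Reduction to good pieces.** Call $\lambda_1$ good if it stays in the tube $|j-m+pk|\le pr/2$, and define good $\lambda_3$ symmetrically. If the whole left leg is in the tube, then $U_1>k_1$, so $\lambda_1$ is part of the leg and is good. By (2.5), the first site $v$ outside the tube has $s_\mu(v-t_l)\ge cr^2/L$. Lemma 5.1 thus disposes of the bad pieces in the first term of (5.1).

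For the second term, use $\mathbb Q[\lambda_1]\le C\tilde q(\lambda_1)$, cut at $v$, and sum the rest of $\lambda_1$ by (2.6). This bounds the $\mathbb Q$-probability of the bad pieces by $L^Ce^{-cr^2/L}$.

Fix a good pair. For small $\eta$, both pieces are at distance at least $cr$ from the wall, from the top side and from each other. Their inner ends have heights $J,J'\in[pr/2,2pr]$. Put
$$\ell=k_2-k_1\ge\varepsilon L,\qquad \Xi=e^{-\tau_{\rm bd}\ell-\mu(J+J')}.$$
We take $\eta$ so small that $3p\eta\le\eta_0$ and $e^{-\tau_0\ell}\le\Xi e^{-cL}$.

**2. An exact formula.** Let $G=\Lambda\setminus(\Delta(\lambda_1)\cup\Delta(\lambda_3))$. As in Lemma 4.1, the lines with these two pieces have total weight
$$
x^2\,q_\Lambda(\lambda_1)\,q_{\Lambda\setminus\Delta(\lambda_1)}(\lambda_3)\,F_G(d_J,d'_{J'}).\tag{5.2}
$$
Let $G^+$ be the part of $G$ in the columns $k\ge k_1$. The part of $G$ in the columns $k_1,\dots,k_2$ is a translate of $\Lambda_\ell$. Apply the first form of (2.9) to $G$ and $G^+$, then the second form to $G^+$ and this rectangle. We obtain
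$$
F_G(d_J,d'_{J'})=\sum_{j,j'=0}^LK_\Lambda(j)\,Z_\ell(j,j')\,K'_\Lambda(j'),\tag{5.3}
$$
where
$$
K_\Lambda(j)=\delta_{jJ}+F_G(d_J,d_j)X_G(d_j),\qquad K'_\Lambda(j')=\delta_{j'J'}+X_G(d'_{j'})F_{G^+}(d'_{j'},d'_{J'}).
$$

**3. Factorization.** By (2.8) with $\nu=\tau_0$, we have $|K_\Lambda(j)|\le CL^2e^{-\tau_0|j-J|}$, and likewise for $K'_\Lambda$. The first inequality in (2.8), with $\nu=\mu$, gives
$$Z_\ell(j,j')\le CL^2\,\Xi\,e^{\mu|j-J|+\mu|j'-J'|}.$$
Fix a small $\delta>0$. Since $\mu<\tau_0$, the terms of (5.3) with $|j-J|>\delta r$ or $|j'-J'|>\delta r$ add up to $O(\Xi e^{-c\delta r})$. Proposition 4.2 applies to all the other terms.

The graphs $G$ and $\mathbb S\setminus\Delta(\lambda_1)$ agree within distance $cr$ of $d_J$. By (2.9), (2.4) and $|F_G|\le1$, we get $|K_\Lambda(j)-K(j)|\le Ce^{-c_1r}$ for $|j-J|\le\delta r$, with $c_1$ independent of $\delta$. The same holds for $K'_\Lambda-K'$. Choosing $2\mu\delta<c_1$, we conclude that
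$$
F_G(d_J,d'_{J'})=A_{\mathcal W}\,\Xi\,\big(\hat K(\omega)\hat K'(\omega)+O(e^{-cr})\big).\tag{5.4}
$$
The lines $d_J\to d'_{J'}$ which avoid the wall weigh at most $Ce^{-\tau_0\ell}$. So (5.4) also gives the weight of those which touch it.

**4. Conclusion.** By Proposition 2.1.4, the weights of $\lambda_1$ and $\lambda_3$ in (5.2) equal their weights in $\mathbb S$ up to factors $1+O(e^{-cr})$. By the definition of $\tilde q$,
$$x^2q_{\mathbb S}(\lambda_1)q_{\mathbb S}(\lambda_3)\,\Xi=\tilde q(\lambda_1)\tilde q'(\lambda_3)\,e^{-\mathtt W_{\mathcal W}}.$$
With (4.6) and (5.4), this shows that a good pair contributes at most $Ce^{-cr}\tilde q(\lambda_1)\tilde q'(\lambda_3)$ to (5.1). The sums of $\tilde q$ and $\tilde q'$ are bounded. ∎

## 6 Pinning transition

### 6.1 Main result

Let $H_{\max}$ be the largest height reached by the middle part of a pinned line.

**Theorem 6.1.** *Let $\beta>\beta_c$ and assume* (A).

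1. *With the free energies* (3.1) *and the amplitudes* (4.3),
$$\frac{P_L[\mathsf{Pin}]}{P_L[\mathsf{Free}]}=\frac{A_{\mathcal W}}{A_{\mathcal D}}\sqrt L\;e^{\mathtt W_{\mathcal D}-\mathtt W_{\mathcal W}}\big(1+O(1/L)\big).$$

2. *Let $L\to\infty$, $m/L\to a$, $n/L\to b$, and let $h$ converge. Map the left and right legs respectively by*
$$(k,j)\mapsto\Big(\frac kL,\frac{j-m+pk}{\sqrt L}\Big),\qquad (k,j)\mapsto\Big(\frac{L-k}L,\frac{j-n+p(L-k)}{\sqrt L}\Big).$$
*Under $P_L[\,\cdot\mid\mathsf{Pin}]$, the pair of images converges in law, for the Hausdorff distance, to the graphs of $\sqrt\chi B$ on $[0,a/p]$ and $\sqrt\chi B'$ on $[0,b/p]$. Here $B,B'$ are independent standard Brownian motions. Jointly with this,*
$$\frac{(U_1-\bar U_1,\ \bar U_2-U_2)}{\sqrt L}\Longrightarrow\frac{\sqrt\chi}{p}\big(B(a/p),B'(b/p)\big).$$

3. *For every integer $H\ge1$,*
$$P_L[H_{\max}\ge H\mid\mathsf{Pin}]\le CLe^{-2\mu H},\qquad P_L[H_{\max}\le H\mid\mathsf{Pin}]\le C\exp\{-cLe^{-2\mu H}\}.$$
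*In particular, $H_{\max}-(\log L)/(2\mu)$ is tight.*

**Comment.** The legs converge to Brownian motions rather than bridges because the contact points can slide. This also explains the factor $\sqrt L$. Each leg loses an Ornstein–Zernike factor $L^{-1/2}$ and regains it from the position of its contact point, whereas the straight line has no such compensation. Given $\mathsf{Free}$, the proof of Proposition 5.1 shows that the law of the line is exponentially close in total variation to its law in the strip, studied in [GI].

**Proof.**

**1.** Combine (2.2) with Propositions 5.1 and 5.2.

**2.** Take $r=L^{2/3}$. By Proposition 5.2, the conditional law of $(\lambda_1,\lambda_3)$ is within $o(1)$, in total variation, of its law under $\mathbb Q\otimes\mathbb Q'$. Proposition 4.3 then gives the joint convergence of the entrance heights up to the columns $k_1$ and $k_2$. It remains to control the other sites, say of the left leg.

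Put $\Phi(k,j)=j-m+pk$. By Lemma 5.1, with conditional probability tending to one, $s_\mu(v-u)\le\log^2L$ whenever $u$ precedes $v$ on the leg. By (2.5), all such pairs then satisfy:

- (i) $|\Phi(v)-\Phi(u)|\le C|v-u|^{1/2}\log L$;
- (ii) $|v-u|\le C\log^2L$ if $v$ is not to the right of $u$.

By (ii), the sites visited between the first entrances in the columns $k$ and $k+1$ lie within $C\log^2L$ of $(k,J_k)$. By (i), $|\Phi|\le C\sqrt L\log L$ on the whole leg, which therefore contains $\lambda_1$.

The sites of the leg after $\lambda_1$ have non-negative height and abscissa at least $k_1-C\log^2L$. With the bound on $\Phi$, this places them within $Cr$ of $(k_1,J_{k_1})$. By (i), $\Phi$ varies among them by $O(L^{1/3}\log L)=o(\sqrt L)$. This proves the Hausdorff convergence. The claim on $U_1$ follows from $\Phi(U_1,0)=p(U_1-\bar U_1)$.

**3.** Exchanging the axes in (2.6) gives, for $t$ near $\tau_{\rm bd}$,
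$$\Gamma_j(t):=\sum_k\langle\sigma(0)\sigma(k,j)\rangle e^{tk}\le Ce^{-\gamma(t)j}.$$
Recall that $\gamma(\tau_{\rm bd})=\mu$, so that $\gamma'(\tau_{\rm bd})=-1/p$.

Suppose $H_{\max}\ge H$. Cut the middle part at its first site of height $H$, and at the visits to the wall just before and just after that site. Together with the legs, this gives four pieces without wall edges and two pieces with both ends on the wall. Their horizontal displacements add up to $L$, so we can distribute the factor $e^{\tau_{\rm bd}L}$ among them. Each of the two latter pieces then contributes at most $1$, by Proposition 2.2. One of their displacements takes $O(L)$ values, and the other is determined by the remaining five. Hence
$$q[\mathsf{Pin};H_{\max}\ge H]\le CLe^{-\tau_{\rm bd}L}\,(\Gamma_m\Gamma_H^2\Gamma_n)(\tau_{\rm bd})\le CLe^{-2\mu H}e^{-\mathtt W_{\mathcal W}}.$$

Suppose $H_{\max}\le H$. The middle part stays in the rows $0,\dots,H$. Put $t=\tau_{\rm bd}+c_0e^{-2\mu H}$, with $c_0$ small. Proposition 2.2 gives
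$$q[\mathsf{Pin};H_{\max}\le H]\le Ce^{-tL}\Gamma_m(t)\Gamma_n(t)\le Ce^{-tL-\gamma(t)(m+n)}.$$
At $t=\tau_{\rm bd}$, the function $tL+\gamma(t)(m+n)$ equals $\mathtt W_{\mathcal W}$ and has derivative $\bar U_2-\bar U_1\ge\varepsilon L$. Its second derivative is $O(L)$ nearby. For small $c_0$ it is therefore at least $\mathtt W_{\mathcal W}+cLe^{-2\mu H}$ at our value of $t$.

Dividing both estimates by $q[\mathsf{Pin}]$ ends the proof. ∎

### 6.2 Finite size effects at the transition

Let $0<a,b<1$ satisfy $\tau_0(a+b)<\hat\tau(1,b-a)$, and let $m=aL+O(1)$, $n=bL+O(1)$. Define
$$\Theta_L=\frac{A_{\mathcal W}}{A_{\mathcal D}}\,e^{\mathtt W_{\mathcal D}-\mathtt W_{\mathcal W}}\Big|_{h=h_c}.$$
The exponent comes only from the rounding of $aL$ and $bL$, so $\Theta_L$ is bounded away from $0$ and $\infty$.

**Corollary 6.1.** *At $h=h_c$,*
$$P_L[\mathsf{Free}]=\frac{1+O(L^{-1/2})}{\Theta_L\sqrt L}.$$
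*At $h=h_c+(\frac12\log L+t)/(\kappa L)$, uniformly for bounded $t$,*
$$P_L[\mathsf{Pin}]=\frac{\Theta_L}{\Theta_L+e^{t}}+O\Big(\frac{\log^2L}L\Big).$$

**Proof.** Condition (A) holds near $h_c$ by Proposition 3.1, so Theorem 6.1.1 applies and gives the first formula. In the second case $A_{\mathcal W}$ changes by $O(L^{-1}\log L)$, and $\mathtt W_{\mathcal W}$ increases by $\frac12\log L+t+O(L^{-1}\log^2L)$. ∎

For the dual model above the critical temperature, Propositions 5.1 and 5.2 read
$$
\langle\sigma(t_l)\sigma(t_r)\rangle_\Lambda=\frac{A_{\mathcal D}}{\sqrt L}\,e^{-\mathtt W_{\mathcal D}}\big(1+O(1/L)\big)+A_{\mathcal W}\,e^{-\mathtt W_{\mathcal W}}\big(1+O(e^{-cL})\big).
$$
At $h_c$ this correlation still decays at the bulk rate, but it has already lost its Ornstein–Zernike prefactor.

## 7 Plane waves

We prove Propositions 4.1, 2.2 and 4.2, in this order.

### 7.1 The linear equation

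Let $g$ be a row vector indexed by directed edges, and $f=gM$. For a direction $d$, write $g_d(u)$ for the value of $g$ on the edge entering $u$ in that direction, and $f_d(u)$ for the value of $f$ on the edge leaving $u$ in that direction. At each site,
$$
\begin{aligned}
f_{\rm E}&=g_{\rm E}+g_{\rm N}+g_{\rm S},&\qquad f_{\rm N}&=g_{\rm N}+g_{\rm E}+g_{\rm W},\\
f_{\rm W}&=g_{\rm W}+g_{\rm N}-g_{\rm S},& f_{\rm S}&=g_{\rm S}+g_{\rm E}-g_{\rm W}.
\end{aligned}\tag{7.1}
$$
Call $\partial g=g-fX_G$ the **defect** of $g$. For finite $G$, Proposition 2.3 gives
$$
f=(\partial g)\,F_G .\tag{7.2}
$$
Conversely, $g=\delta_e+F_G(e,\cdot)X_G$ has defect $\delta_e$ and $f=F_G(e,\cdot)$. This also holds in strips.

### 7.2 Waves in the bulk

Put $D(w)=(1-xw)(1-x/w)$. The numbers $z_0=x\coth\beta=e^{-\tau_0}$ and $z_1=x\tanh\beta$ satisfy
$$z_0+z_1+x+x^{-1}=2+2\cosh\tau_0,\qquad z_1+z_1^{-1}=4+2\cosh\tau_0 .$$
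On the curve (4.1) they give
$$
D(w)-x(1-x^2)z=\frac{xV(z)}z,\qquad V(z)V(1/z)=x^2(w-w^{-1})^2 .\tag{7.3}
$$
These identities are preserved by the symmetries $z\to1/z$, $w\to1/w$ and $z\leftrightarrow w$ of the curve. For $w\in\mathcal A$, none of $D(w)$, $V(z)$, $V(1/w)$ vanishes.

Take all weights equal to $x$, and $g$ proportional to $w^j$. There is no defect on vertical edges if and only if $g_{\rm N}=xf_{\rm N}/w$ and $g_{\rm S}=xwf_{\rm S}$. Then (7.1) becomes
$$
\begin{gathered}
f_{\rm N}=\frac{g_{\rm E}+g_{\rm W}}{1-x/w},\qquad f_{\rm S}=\frac{g_{\rm E}-g_{\rm W}}{1-xw},\\
D(w)f_{\rm E}=(1-x^2)g_{\rm E}+x(w^{-1}-w)g_{\rm W},\\
D(w)f_{\rm W}=(1-x^2)g_{\rm W}+x(w^{-1}-w)g_{\rm E}.
\end{gathered}\tag{7.4}
$$
The horizontal conditions are $g_{\rm E}(k+1)=xf_{\rm E}(k)$ and $g_{\rm W}(k)=xf_{\rm W}(k+1)$. They determine each column from the preceding one, so their solutions form a space of dimension at most two. Put
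$$\rho=xz^2(w^{-1}-w)/V(z).$$
Substitution, using (7.3), shows that
$$(g_{\rm E},g_{\rm W})=(1,\rho)\,z^kw^j\qquad\text{and}\qquad(g_{\rm E},g_{\rm W})=(\rho,1)\,z^{-k}w^j$$
are solutions. Let $\phi_w$ be the first, and $\tilde\phi_w$ the second multiplied by $-\rho z^{2\ell}$.

By (7.3), $\rho^2=z^4V(1/z)/V(z)$. Also $V(z)-z^2V(1/z)=(1-x^2)(1-z^2)$. So in the column $\ell$ the sum $\phi_w+\tilde\phi_w$ has
$$
g_{\rm W}=0,\qquad f_{\rm E}=x^{-1}(z-\rho^2/z)\,z^\ell w^j=T(z)\,z^\ell w^j.\tag{7.5}
$$

**Proof of Proposition 4.1.** In $\mathbb S_\ell$, take the vector with defect $\delta_e$, where $e$ is the eastward edge entering $(0,0)$. For $|w|=1$, its Fourier transform in $j$ solves the above equations, with $g_{\rm E}=1$ in the column $0$ and $g_{\rm W}=0$ in the column $\ell$. Here $z$ is real and $\rho$ is imaginary, so the two waves are independent. The transform is therefore $(\phi_w+\tilde\phi_w)/(1-\rho^2z^{2\ell})$, and (7.5) gives
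$$(1-\rho^2z^{2\ell})\,\hat Z_\ell(w)=T(z)z^\ell .$$
Both sides are analytic in $\mathcal A$, by (2.4), and $|z|<1$ there. ∎

We also need the vertical components of $\phi_w$. Eliminating the horizontal components from (7.1) gives
$$D(z)f_{\rm N}=(1-x^2)g_{\rm N}+x(z^{-1}-z)g_{\rm S}.$$
With (7.3), this yields
$$
f_{\rm S}=\varphi\,z^kw^j,\qquad f_{\rm N}=\theta\varphi\,z^kw^j,\qquad\text{where}\quad \varphi=\frac{1-\rho}{1-xw},\quad \theta=\frac{x(z^{-1}-z)}{V(1/w)} .
$$
By (7.4), $f_{\rm N}$ and $f_{\rm S}$ cannot both vanish, so $\varphi\ne0$. Replacing $w$ by $1/w$ changes the sign of $\rho$ and exchanges the amplitudes $\varphi$ and $\theta\varphi$.

### 7.3 Reflection at the wall

For $g$ proportional to $z^k$, the conditions in the row $0$ are $g_{\rm N}=0$, $g_{\rm E}=yf_{\rm E}/z$ and $g_{\rm W}=yzf_{\rm W}$. By (7.1), their solutions are parametrized by $f_{\rm N}$:
$$
(g_{\rm E},g_{\rm W},g_{\rm S})=\frac{f_{\rm N}}{1-z^2}\,\big(1-yz,\ z(y-z),\ zY\big),\qquad Y=y+y^{-1}-z-z^{-1}.\tag{7.6}
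$$
We look for a vector $\psi_w$ without defect in the upper half-plane which equals $\phi_w+R\,\phi_{1/w}$ in the rows $j\ge1$. In the row $0$ it must have
$$f_{\rm N}=\varphi(\theta+R)z^k,\qquad g_{\rm S}=x\varphi(w+R\theta/w)z^k.$$
These values are compatible with (7.6) if and only if $x(z^{-1}-z)(w+R\theta/w)=Y(\theta+R)$. By (7.3), $x(z^{-1}-z)=\theta V(1/w)=V(w)/\theta$, so the condition is
$$R\,\big(Y-V(w)/w\big)=-\theta\,\big(Y-wV(1/w)\big).$$
By (4.1) and (2.7), $Y-V(w)/w=(1-x^2)(w-\omega)$, and the same holds with $1/w$ in place of $w$. Thus $\psi_w$ exists for $w\neq\omega$, with
$$
R(w)=\theta\,\frac{\omega-w^{-1}}{w-\omega}.\tag{7.7}
$$
The pole at $\omega$ is the bound state found by Abraham [A].

**Proof of Proposition 2.2.** By GKS, the correlations $C_k=\langle\sigma(0,0)\sigma(k,0)\rangle_G$ are supermultiplicative. Hence $C_k\le e^{-t|k|}$, where $t$ is their exact decay rate. We have $t>0$ because the strip has finite height. We must show that $t\ge\tau_{\rm bd}+c\,\omega^{-2H}$, and we may assume $t<\tau_0$.

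Take the vector with defect $\delta_e$, where $e$ is the northward edge entering $(0,0)$. A line from $e$ which leaves southward at $(k,0)$ has total turning $-\pi$ if $k>0$ and $\pi$ if $k<0$. So $f_{\rm S}(k,0)=\operatorname{sgn}(k)\,C_k$.

The Fourier transform of this vector in $k$ solves a square linear system of size $4(H+1)$, whose coefficients are Laurent polynomials in $z$. The determinant must vanish at $z=e^{-t}$. Otherwise $\sum_{k>0}C_k(z^{-k}-z^k)$ would be a rational function regular at $e^{-t}$, contrary to Pringsheim's theorem. There is thus a non-zero vector $g$ in $G$, without defect and proportional to $z^k$, where $z=e^{-t}=z(w)$ and $w=e^{\gamma(t)}>1$.

Even without the condition on the top side, such a vector is determined by $f_{\rm N}$ in the row $0$. Indeed, if that value is $0$, then the row $0$ vanishes by (7.6). If the row $j-1$ vanishes, then $g_{\rm N}=f_{\rm S}=0$ in the row $j$, and (7.1) gives $f_{\rm E}=g_{\rm W}$ and $f_{\rm W}=g_{\rm E}$. The horizontal conditions force $g_{\rm E}=x^2g_{\rm E}$, so the row $j$ vanishes too.

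Hence $g$ is a multiple of $(w-\omega)\psi_w$, which is regular at $\omega$ and has $f_{\rm N}=\theta\varphi(w-w^{-1})z^k\ne0$ in the row $0$. The condition $g_{\rm S}=0$ in the row $H$ now reads
$$(\omega-w)\,w^{2H+2}=\theta^2(\omega-w^{-1}).$$
The right side is positive, so $w<\omega$ and $z<e^{-\tau_{\rm bd}}$. As $0<V(1/w)<1$, the right side is then at least $c$. Therefore $\omega-w\ge c\,\omega^{-2H}$, and $t=\gamma(\log w)\ge\tau_{\rm bd}+c\,\omega^{-2H}$. ∎

### 7.4 The rectangle

**Proof of Proposition 4.2.** In this proof $m,n\in[1,\eta_0L]$ denote the two heights, and $e_l,e_r$ the eastward edges entering $(0,m)$ and leaving $(\ell,n)$. Put $\Xi=e^{-\tau_{\rm bd}\ell-\mu(m+n)}$ and $\nu=(\mu+\tau_0)/2$. On the edges entering sites of $\Lambda_\ell$, define $g=g^{+}+g^{-}$ by
$$
g^{+}=\oint_{|w|=e^\nu}w^{-m}\,\psi_w\,\frac{dw}{2\pi\mathrm iw},\qquad
g^{-}=\oint_{|w|=e^\nu}w^{-m}\big(\tilde\phi_w+R\,\tilde\phi_{1/w}\big)\frac{dw}{2\pi\mathrm iw}.
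$$
Write $F=F_{\Lambda_\ell}$. By (7.2),
$$
Z_\ell(m,n)=f(e_r)-\sum_e(\partial g-\delta_{e_l})(e)\,F(e,e_r).\tag{7.8}
$$

**1. The main term.** By (7.5),
$$f(e_r)=\oint_{|w|=e^\nu}T(z)z^\ell\big(w^{n-m}+R(w)\,w^{-n-m}\big)\frac{dw}{2\pi\mathrm iw}.$$
Move the contour to $|w|=1$, where the integrand is $O(e^{-\tau_0\ell})$. The only pole crossed is $\omega$. It contributes
$$T(e^{-\tau_{\rm bd}})\,\theta(\omega)\,(1-\omega^{-2})\,\Xi=A_{\mathcal W}\,\Xi .$$

**2. Bounds on the waves.** For the terms containing $R$, move the contour to $|w|=\omega e^{1/L}$, where $|R|\le CL$. For the other terms, move it to $|w|=\omega$ if $j\le m$, and to $|w|=1/\omega$ if $j>m$. At the site $(k,j)$ this gives
$$|g^{+}|\le CLe^{-\tau_{\rm bd}k-\mu|j-m|},\qquad |g^{-}|\le CLe^{-\tau_{\rm bd}(2\ell-k)-\mu|j-m|}.$$
If $e$ enters $(k,j)$, then by (2.8)
$$|F(e,e_r)|\le CL^2\min\big(e^{-\tau_{\rm bd}(\ell-k)-\mu|j-n|},\ e^{-\tau_0|j-n|}\big).$$

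**3. The defects.** The vector $g^{+}$ has defects only on the edges entering $\Lambda_\ell$ from the left, the right and the top. The vector $g^{-}$ has defects there and on edges entering sites of the row $0$. We bound their contributions to the sum in (7.8).

- *Left side, $g^{+}$.* For $j\ge1$, the term $\phi_w$ produces exactly $\delta_{e_l}$. Everything else, including the row $0$, is $O(e^{-\nu(m+j)})$ on the original contour. The contribution is at most $L^C\,\Xi\,e^{-(\nu-\mu)m}$.
- *Left side, $g^{-}$.* The contribution is at most $L^Ce^{-3\tau_{\rm bd}\ell}$.
- *Right side, $j\ge1$.* The defects of $g^{+}$ and $g^{-}$ cancel, by (7.5).
- *Remaining defects in the row $0$.* They come from $g^{-}$, or from $g^{+}$ at $(\ell,0)$, and are at most $CLe^{-\tau_{\rm bd}\ell-\mu m}$. By the second bound on $F$, they contribute at most $L^C\,\Xi\,e^{-(\tau_0-\mu)n}$.
- *Top side.* The contribution is at most $L^Ce^{-\tau_{\rm bd}\ell-\mu(2L-m-n)}$.

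For small $\eta_0$, the second and the last of these, as well as $e^{-\tau_0\ell}$, are at most $\Xi e^{-cL}$. The total error is therefore $O(L^C\,\Xi\,e^{-c\min(m,n)})$. ∎
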